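# The minimum number of edge-disjoint triangles at every edge density

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\nu(G)$ be the maximum number of edge-disjoint triangles in $G$, and let $\nu^*(G)$ be its fractional relaxation. In 1971 Erdős asked for the minimum $\nu(n,e)$ of $\nu(G)$ over graphs with $n$ vertices and $e=\lfloor n^2/4\rfloor+m$ edges. The best previous results I know are the following.

- Győri (1988) proved $\nu(n,e)\ge m-O(m^2/n^2)$ for $m=o(n^2)$.
- Král', Lidický, Martins and Pehova (2019) proved $\nu(n,e)\ge 2m/3-o(n^2)$. The source paper, by Blumenthal, Lidický, Pehova, Pfender, Pikhurko and Volec, found the exact form of this linear bound. Balogh and Wigal (2025) extended its asymptotic form to larger cliques.
- Győri and Keszegh (2017) proved $\nu(G)\ge m$ for $K_4$-free graphs.

The source paper ends by asking for the true asymptotic curve, a packing analogue of Razborov's triangle density theorem. To my knowledge, its value was not known at any density strictly between $1/2$ and $1$. We determine the whole curve and the structure of the extremal graphs.

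Write $q=1-2e/n^2$ for the density of non-edges. For $0\le q\le 1/2$, define
$$\phi(q)=\max\{2a(b-c_1):\ a,b,c_1,c_2\ge0,\ a+b+c_1+c_2=1,\ a^2+b^2+2ac_2\le q\}\tag{1}$$
and $\psi(q)=(1-q-\phi(q))/6$.

**Theorem 1.** Every graph with $n$ vertices and $e\ge n^2/4$ edges satisfies $\nu^*(G)\ge\psi(q)n^2$. Moreover, uniformly in this range,
$$\nu(n,e)=\psi(q)n^2+o(n^2).$$

There are two extremal constructions. Given a partition $(A,B,C)$, let $H_1(A,B,C)$ contain all pairs except those inside $A$ or inside $B$. Obtain $H_2(A,B,C)$ by also deleting all $A$–$C$ edges. The optimal proportions $(a,b,c)$ and the resulting curves are as follows.

**Type 1.** For $1<\lambda<2$ and $D=4+2\lambda-\lambda^2$,
$$(a,b,c)=\frac{(\lambda,\ 2,\ 2+\lambda-\lambda^2)}{D},\qquad q=\frac{4+\lambda^2}{D^2},\qquad \phi_1(q)=\frac{2\lambda^2(\lambda-1)}{D^2}.$$

**Type 2.** For $\lambda>0$ and $D=1+2\lambda+2\lambda^2$,
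$$(a,b,c)=\frac{(\lambda^2,\ \lambda+\lambda^2,\ 1+\lambda)}{D},\qquad q=\frac{\lambda^2(3+4\lambda+2\lambda^2)}{D^2},\qquad \phi_2(q)=\frac{2\lambda^3(1+\lambda)}{D^2}.$$

In $(0,1/2)$ the curves cross once, at $q_*\approx0.2687$. We have $\phi=\phi_2$ below $q_*$ and $\phi=\phi_1$ above it. A *model at $q$* is a type $s$ with $\phi_s(q)=\phi(q)$, together with its proportions.

**Theorem 2.**

(a) Let $0<q_0<1/2$. If $n\to\infty$, $q(G)\to q_0$ and $\nu(G)\le(\psi(q_0)+o(1))n^2$, then $G$ is within $o(n^2)$ edits of a graph $H_s(A,B,C)$ with the type and proportions of a model at $q_0$.

(b) If $\varepsilon\le q\le1/2-\varepsilon$, then
$$\nu(n,e)=\psi(q)n^2+O_\varepsilon(n),$$
and every graph attaining $\nu(n,e)$ is within $O_\varepsilon(n)$ edits of some $H_s(A,B,C)$.

So the extremal structure jumps at edge density about $0.7313$. At density $3/4$, for example, the minimum of $3\nu/\binom n2$ tends to about $0.674$. The linear bound gives $0.5$, and the source paper's numerical bound gives $0.559$.

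**Cited tools.** Apart from textbook facts, we use three results. Theorem 1 needs only the first.

- **[HR]** (Haxell–Rödl, 2001.) Uniformly over $n$-vertex graphs, $\nu^*(G)-\nu(G)=o(n^2)$.
- **[BKLO]** (Barber–Kühn–Lo–Osthus, with Dross, 2016.) A sufficiently large graph $G$ with all degrees even, $3\mid e(G)$, and minimum degree at least $0.91|G|$ has a triangle decomposition.
- **[EGJ]** (A special case of Ehard–Glock–Joos, *Pseudorandom hypergraph matchings*, 2020.) Let $\mathcal H$ be a 3-uniform hypergraph with degrees at most $\Delta$ and codegrees at most 1. Let $\mathcal F$ be a family of sets of edges, each of size at least $\Delta^{3/2}$, with $e(\mathcal H),|\mathcal F|\le\Delta^{10}$. Then, as $\Delta\to\infty$, some matching contains $(1+o(1))|F|/\Delta$ edges of each $F\in\mathcal F$.

**Credit for ideas.** Symmetrizing a fractional relaxation follows Balogh–He–Krueger–Nguyen–Wigal and Balogh–Wigal. Füredi and Maleki used the graphs $H_2$, and symmetrization with two constraints, to minimize the number of edges lying in triangles. Deducing stability from symmetrization and a local analysis follows Norin–Yepremyan and Liu–Pikhurko–Sharifzadeh–Staden.

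The main new ingredient is that the second variation at an optimum has exactly one positive direction. The resulting reverse Cauchy–Schwarz inequality forces the structure.

## 2. The curve and the constructions

Let $0<q<1/2$. In (1), small $a=b$ and $c_1=0$ give a positive value. Taking $a=b=\sqrt{q/2}$ and $c_2=0$ gives $3q-\sqrt{2q}$. Hence
$$\phi(q)>\max(0,\,2q-\tfrac12).\tag{2}$$

At a maximizer we therefore have $a,b>0$, and $c_1+c_2>0$ because $q<1/2$. The last constraint is tight, since otherwise we could move weight from $c_1$ or $c_2$ to $b$. The objective then equals $q+a^2+4ab-b^2-2a$. If $c_1,c_2>0$, we could vary $a$ in both directions with $b$ fixed, contradicting strict convexity in $a$. So $c_1c_2=0$, and two problems remain, both with $a+b+c=1$:
$$\phi_1(q)=\max\{2a(b-c):a^2+b^2=q\},\qquad \phi_2(q)=\max\{2ab:a^2+b^2+2ac=q\}.\tag{3}$$

The first maximum is positive exactly when $q>1/5$, and the second is always positive. A positive maximum has $a,b,c>0$. The respective Lagrange equations are
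$$2a+2b-1=\lambda a,\quad 2a=\lambda b;\qquad\qquad b=\lambda c,\quad a=\lambda(b-a).$$
These give the formulas in the introduction. In both cases $dq/d\lambda>0$. For type 1 this is immediate, and for type 2 the derivative is $(6\lambda+12\lambda^2+4\lambda^3)/D^3$. Thus each maximizer is unique, $\phi_s'=\lambda$, and $\phi_s$ is convex and strictly increasing.

For type 2, $\lambda=1$ gives $(q,\phi_2)=(9/25,4/25)$, and $\lambda\to\infty$ gives $(1/2,1/2)$. By convexity, $\phi_2\le2q-1/2<\phi$ on $[9/25,1/2)$. On $(1/5,9/25)$ we have $\phi_1'>1>\phi_2'$, and $\phi_1\to0$ as $q\downarrow1/5$. This proves that there is a unique crossing $q_*$, and that $q_*<9/25$. Consequently, models satisfy
$$\text{type 1: } 1<\lambda<2,\ \ 0<b-a<c<b;\qquad \text{type 2: } 0<\lambda<1,\ \ a<b<c.\tag{4}$$

Let $L(G)=e(G)-3\nu(G)$ be the number of edges missed by a maximum packing. Given a partition $(A,B,C)$, weight the pairs by
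$$\omega(AB)=1,\quad \omega(AC)=-1,\quad\omega(AA)=\omega(BB)=-2,\quad\omega(BC)=\omega(CC)=0.$$
Edges have weight at most 1 and triangles have weight at most 0, so $L(G)\ge\omega(G)$. Also $\omega(H_1)=|A|(|B|-|C|)$ and $\omega(H_2)=|A||B|$. Rounding the optimal proportions and adjusting $O(n)$ edges gives
$$\nu(n,e)\le\psi(q)n^2+O(n).\tag{5}$$

## 3. Templates and the proof of Theorem 1

A *template* on a finite set consists of a probability vector $x$ and symmetric matrices $N,f$ with $N_{ij}\in[0,1]$, $f_{ij}\in[-2,1]$, and
$$f_{ij}+f_{jk}+f_{ki}\le0\quad\text{for all }i,j,k,\text{ not necessarily distinct}.\tag{6}$$
Note that (6) is automatic if one of its terms is $-2$. Put
$$q_i=\sum_jx_jN_{ij},\quad \ell_i=\sum_jx_j(1-N_{ij})f_{ij},\quad q=\sum_ix_iq_i,\quad\ell=\sum_ix_i\ell_i.$$

For a graph $G$, duality gives edge weights $w_e\in[0,1]$ with total $\nu^*(G)$ such that every triangle has weight at least 1. Define the template $T_G$ by $x_i=1/n$, with $(N,f)=(0,1-3w)$ on edges and $(N,f)=(1,-2)$ on non-edges and the diagonal. Then
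$$q(T_G)=q(G),\qquad \ell(T_G)=2\big(e(G)-3\nu^*(G)\big)/n^2.$$

Call a template *standard* if the support of $x$ has a partition $\{u\},\{v\},W,S$, with respective weights $a\le b$, $c_1$, $c_2$, such that:

- $N_{uu}=N_{vv}=1$ and $N_{uv}=0$;
- $N_{iu}=N_{iv}=0$ for $i\in W$, and $\max(N_{iu},N_{iv})=1$ for $i\in S$;
- $\ell\le2a(b-c_1)$.

Here $W$ and $S$ may be empty. A standard template satisfies
$$q\ge a^2+b^2+2ac_2+2(b-a)\sum_{i\in S}x_iN_{iv}+\sum_{i,j\in W\cup S}x_ix_jN_{ij}.\tag{7}$$

**Proposition 3.** Let $T_0$ be a template with $0<q_0=q(T_0)<1/2$ and $\ell(T_0)>\max(0,2q_0-1/2)$. Among templates on the same set with $q\le q_0$ and $\ell\ge\ell(T_0)$, let $\mathcal K$ be the connected component of $T_0$. Then $\mathcal K$ contains a standard template.

**Proof of Theorem 1.** The case $q=1/2$ is trivial, since $\psi(1/2)=0$. Otherwise, suppose $\ell(T_G)>\phi(q(G))$. By (2), Proposition 3 applies. By (7), the resulting standard template gives a feasible point of (1) with value above $\phi(q(G))$, a contradiction. Hence $\nu^*(G)\ge\psi(q)n^2$. Now apply [HR] and (5). ∎

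## 4. Proof of Proposition 3

The set $\mathcal K$ is a component of a compact semialgebraic set, so it is compact and relatively open. Among the maximizers of $\ell$ on $\mathcal K$, choose one whose support $V$ is smallest. Continuously lower to $-2$ all entries of $f$ involving vertices outside $V$. These vertices now impose no constraints, and we ignore them.

Call a template on $V$ *optimal* if it maximizes $\ell$ on $\mathcal K$. We will repeatedly use two facts.

- An optimal template has all $x_i>0$ and is a local maximum of $\ell$ subject to $q\le q_0$.
- A continuous deformation of an optimal template that fixes $q$ and does not decrease $\ell$ passes only through optimal templates. In particular, no weight can reach zero.

Steps 1–5 apply to every optimal template.

### Step 1. First-order conditions

If $q=q_0$, then shrinking $N$ decreases $q$ to first order. All other constraints are linear. So the Karush–Kuhn–Tucker conditions hold for $\ell-\lambda q$, with some $\lambda\ge0$. Varying $N$ gives
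$$f_{ij}>-\lambda\Rightarrow N_{ij}=0,\qquad f_{ij}<-\lambda\Rightarrow N_{ij}=1.$$
Therefore
$$g_{ij}:=(1-N_{ij})f_{ij}-\lambda N_{ij}=\max(f_{ij},-\lambda).$$
Varying $x$ gives, with $\mu=\lambda q-\ell$,
$$\sum_jg_{ij}x_j=\ell_i-\lambda q_i=-\mu\quad\text{for all }i.\tag{8}$$

On $U=\{z\in\mathbb R^V:\sum z_i=0\}$, define $\langle z,z'\rangle=z^{T}gz'$ and $\tau(z)=\sum z_iq_i$. Replacing $x$ by $x+z$ changes
$$\ell-\lambda q\ \text{ by }\ \langle z,z\rangle,\qquad q\ \text{ by }\ 2\tau(z)+z^TNz.\tag{9}$$

There are distinct $u,v$ with $f_{uv}=1$. Otherwise, replacing $f$ by $\max((1+\varepsilon)f,-2)$ would increase $\ell$.

### Step 2. Peaks

Call a pair $ij$ *heavy* if $f_{ij}>\lambda/2$. Call it a *peak* if $t=f_{ij}>0$ and $f_{ik},f_{jk}\le t$ for all $k$. Put $y_{ij}=e_i+e_j-2x\in U$, where the $e_i$ are unit vectors, and let $y=y_{uv}$.

For a peak $ij$ and any $k$,
$$(1-N_{ik})f_{ik}+(1-N_{jk})f_{jk}\le t(2N_{ik}+2N_{jk}-1).$$
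Indeed, both sides are affine in $(N_{ik},N_{jk})$, and the inequality holds at the four corners of the unit square. Averaging over $k$ and using (8),
$$(2t-\lambda)\,\tau(y_{ij})\ge2\ell-t(4q-1)>0.\tag{10}$$
The last inequality uses $\ell>\max(0,2q-1/2)$.

If $\lambda>2$, then $N=0$ and $\tau=0$. So (10) for $uv$ forces $\lambda<2$. Thus $uv$ is a heavy peak, and every heavy peak has $\tau(y_{ij})>0$.

For a heavy peak $ij$ we also have
$$g_{ik}+g_{jk}\le t-\lambda\quad\text{for all }k.\tag{11}$$
This is clear if one term equals $-\lambda$. Otherwise the sum is at most $-t<t-\lambda$, by (6). Averaging (11) gives $t-\lambda+2\mu\ge0$. Since $f_{ii},f_{jj}\le-2t<-\lambda$, we obtain
$$\langle y_{ij},y_{ij}\rangle=2(t-\lambda+2\mu)\ge0,\qquad \langle y_{ij},y\rangle\le\langle y_{ij},y_{ij}\rangle\le\langle y,y\rangle.\tag{12}$$

In fact, $\langle y,y\rangle>0$. Otherwise (11) for $uv$ is an equality for every $k$, so the sets $\{k:f_{uk}=1\}$ and $\{k:f_{vk}=1\}$ cover $V$. Inside each of them $f=-2$, and hence $N=1$. This gives $q\ge1/2$, a contradiction.

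### Step 3. The reverse Cauchy–Schwarz inequality

**Claim.** If $0\ne z\in U$ and $\tau(z)=0$, then $\langle z,z\rangle<0$.

Suppose $\langle z,z\rangle\ge0$. If $z^TNz=0$, then by (9) we can move along $x+sz$ until a weight vanishes, fixing $q$ and not decreasing $\ell$. This is impossible.

If $z^TNz\ne0$, the implicit function theorem gives
$$r(s)=-\frac{z^TNz}{2\tau(y)}s^2+O(s^3)$$
such that $q$ is constant along $x+sz+r(s)y$. For small $s\ne0$, the number $r(s)$ is nonzero and has constant sign. Choose the sign of $s$ so that $s\,r(s)\langle z,y\rangle\ge0$. By (9), $\ell$ increases by at least $r(s)^2\langle y,y\rangle>0$. This contradiction proves the claim.

Now suppose $z,z'\in U$ are not proportional, $\tau(z),\tau(z')>0$, and $\langle z,z\rangle,\langle z',z'\rangle\ge0$. Applying the claim to $z/\tau(z)-z'/\tau(z')$ and using AM–GM gives
$$\langle z,z'\rangle>\sqrt{\langle z,z\rangle\langle z',z'\rangle}.\tag{13}$$

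For a heavy peak $ij$, (12) and (13) force $y_{ij}=cy$ for some $c>0$. Then (12) gives $c\le c^2\le1$, so $y_{ij}=y$. Therefore **$uv$ is the only heavy peak**. In particular, it is the only pair with $f=1$.

### Step 4. Non-edges

No entry satisfies $f_{ij}=-\lambda$. If one did, we could change $N_{ij}$ in at least one direction without changing $g$. Replace $x$ by $x+sy$, for small $s$ of the appropriate sign, and restore $q$ by changing $N_{ij}$. This increases $\ell$ by $s^2\langle y,y\rangle>0$.

Thus $N$ has entries in $\{0,1\}$. Write $i\sim j$, and call $ij$ an *edge*, if $N_{ij}=0$. Loops are allowed. We claim that
$$i\not\sim j\iff f_{ik}+f_{jk}>\lambda\text{ for some }k.\tag{14}$$
The implication from right to left follows from (6). Conversely, if a non-edge has no such $k$, we can raise $f_{ij}$ to $-\lambda$ without violating (6) or changing any $\ell_k$ or $q_k$. The result is optimal. It has the same multiplier, because $\tau\neq0$ and so (8) determines $\lambda$. This contradicts the previous paragraph.

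For distinct $i\not\sim j$ we have $\langle e_i-e_j,e_i-e_j\rangle=g_{ii}+g_{jj}+2\lambda\ge0$. So $q_i\ne q_j$ by Step 3. Orient this non-edge as $i\to j$ if $q_i>q_j$.

Put $\sigma_i=g_{iu}+g_{iv}$. Applying (13) to $e_i-e_j$ and $y$ gives
$$i\to j\ \Longrightarrow\ \sigma_i>\sigma_j.\tag{15}$$
(If these two vectors are proportional, use $\langle y,y\rangle>0$ instead.) For two distinct arrows $i\to j$ and $k\to l$, (13) gives
$$g_{ik}+g_{jl}>g_{il}+g_{jk}.\tag{16}$$
Taking $k=j$ shows that there is no directed path $i\to j\to l$, since all entries of $g$ are at least $-\lambda$.

Let $W$ be the set of common neighbours of $u$ and $v$. It contains neither $u$ nor $v$, since $f_{uu}=f_{vv}=-2$. Let $S=V\setminus(W\cup\{u,v\})$.

By (11), $\sigma$ is maximal at $u$ and $v$. So by (15), each vertex of $S$ receives an arrow from $u$ or $v$. Hence **no arrow starts in $S$, and distinct vertices of $S$ are adjacent**. Also, $\sigma_w\le-1$ for $w\in W$, by (6).

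### Step 5. There is at most one common neighbour

Let $\Gamma$ be the graph of heavy pairs. By (14), vertices with a common $\Gamma$-neighbour are non-adjacent. An edge maximizing $f$ in a component of $\Gamma$ is a peak, so all edges of $\Gamma$ lie in the component of $uv$. We first show:

> $(*)$ If $i\ne u$ and $iv$ is heavy, then $i\in S$, and the only non-neighbours of $i$ are $i$ and $u$. The same holds with $u$ and $v$ exchanged.

Indeed, $i\not\sim u$, so $i\in S$ and $\sigma_i=f_{iv}-\lambda>-1$. Any non-neighbour $j\ne i$ satisfies $j\to i$. Thus $j\notin S$, and $j\notin W$ by (15). Since $i\sim v$, we get $j=u$.

A shortest $\Gamma$-path from $\{u,v\}$ cannot begin $v,i,j,k$, because $k\not\sim i$ would contradict $(*)$. The same holds for paths starting at $u$. Vertices at $\Gamma$-distance one or two from $\{u,v\}$ lie in $S$. Hence no heavy pair meets $W$.

Next we show that every $w\in W$ is adjacent to all vertices, including itself. Suppose $w\not\sim j$, and choose $k$ with $f_{wk}+f_{jk}>\lambda$. Then $jk$ is heavy. By $(*)$ and the definition of $W$, the vertex $j$ has $\Gamma$-distance exactly two from $\{u,v\}$, say along $v,i,j$.

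By $(*)$, every $\Gamma$-neighbour of $j$ lies in $\{i,u\}$, and $u$ is excluded by the distance. So $i$ is the only $\Gamma$-neighbour of $j$, and $k=i$. Since $ij$ is not a peak, some $j'$ has $f_{ij'}>f_{ij}$. By (14), $j'$ is non-adjacent to each of $w$, $v$ and $j$. The first two relations give $j'\in S$. Then $j,j'$ are distinct non-adjacent vertices of $S$, a contradiction.

Now average $f$ over $W$. That is, replace each occurrence of an index in $W$ independently by a random element of $W$, chosen proportionally to $x$, and take expectations. This preserves (6). Since $N=0$ on all pairs meeting $W$, moving linearly to the averaged matrix preserves $\ell$ and $q$. Afterwards, weight can be moved freely within $W$. No weight can reach zero, so **$|W|\le1$**.

### Step 6. Rigidity

Choose an optimal template maximizing $\sum f_{ij}^2$. Then $f=-2$ on non-edges. A *tight triangle* is a triple of pairwise adjacent vertices, with repetitions allowed, for which (6) is an equality.

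Suppose a symmetric function $\chi$ on the edges has $\chi_{uv}=1$ and sums to zero around every tight triangle. We claim that $\chi=f$ on the edges. All edges other than $uv$ have $-2<f<1$. So changing $f$ on the edges by $\pm\varepsilon(f-\chi)$ gives two templates when $\varepsilon$ is small. Both are optimal, since $\ell$ is linear in $f$. Unless $f=\chi$, one of them has a larger sum of squares. This proves the claim.

If no tight triangle contains $uv$, take $\chi=\mathbf 1_{uv}$. Then $\ell=2x_ux_v$, and $W=\emptyset$ by (6). The template is standard.

Otherwise $W=\{w\}$ and $f_{uw}+f_{vw}=-1$. If $uw$ lies in no tight triangle other than $uvw$, take $\chi=\mathbf 1_{uv}-\mathbf 1_{uw}$. Then $\ell=2x_ux_v-2x_ux_w$, and the template is standard, after exchanging $u$ and $v$ if necessary. The same argument applies to $vw$.

It remains to exclude the case where there are tight triangles $vwi$ and $uwj$ with $i,j\notin\{u,v\}$. If $j=w$, then $f_{wi}\le-f_{ww}/2=f_{uw}$. This gives $f_{vi}=-f_{vw}-f_{wi}\ge1$, contrary to Step 3. So $j\ne w$, and symmetrically $i\ne w$.

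Thus $i,j\in S$, with $u\to i$ and $v\to j$. They are distinct because $i\sim v$, and so they are adjacent. Using (16) and the three tight triangles,
$$0<f_{uv}+f_{ij}-f_{uj}-f_{vi}=f_{ij}+f_{wi}+f_{wj}\le0.$$
This contradiction proves Proposition 3. ∎

## 5. Graphs close to a model

Fix a model at $q_0\in(0,1/2)$, with type $s$, proportions $(a,b,c)$ and parameter $\lambda$. Constants in this section may depend on the model. Call a triangle *good* if its $\omega$-weight is zero. The good types are $AAB$, $ABB$, $ABC$, $BCC$ and $CCC$.

**Lemma 4.** There is $\eta>0$ with the following property. Suppose the parts of $H=H_s(A,B,C)$ have sizes within $\eta n$ of $an,bn,cn$, and $G\triangle H$ has maximum degree at most $\eta n$. Then $G$ has a packing of good triangles covering all but $O(n)$ of its edges not of type $AB$.

*Proof.* Put $M=\lceil50b/c\rceil+3$. Take a prime $p$ such that $\rho=M/p$ is sufficiently small. Then take $\eta$ sufficiently small and $n$ large.

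*Reserved edges.* Split $C$ into nearly equal sets $C_z$, for $z\in\mathbb F_p^2$. Choose all lines in $M$ directions, and split $B$ into nearly equal sets $B_l$, one for each chosen line. Let $Q_l$ be the complete multipartite graph with parts $B_l$ and $C_z$ for $z\in l$. The graphs $Q_l$ are edge-disjoint, and $Q_l$ has minimum degree at least $0.97|Q_l|$.

Let $R$ consist of all the $Q_l$, together with each $AB$ pair chosen independently with probability $1/p$. With high probability, $R$ has maximum degree $O(\rho n)$ and the following property, for some $\theta=\theta(p)>0$:

> Every pair not of type $AB$ extends to at least $\theta n$ good triangles using two edges of $R$.

For $AA$, $BB$ and $AC$ pairs this follows from Chernoff's bound. For $BC$ and $CC$ pairs, note that for any point $z$ and any chosen line $l$, at least two points of $l\setminus\{z\}$ share a chosen line with $z$.

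*A fractional packing of $G_0=(G\cap H)\setminus R$.* If $s=1$, let each $AC$ edge distribute weight 1 equally among its $ABC$ triangles in $G_0$. This puts load $c/b+O(\rho)<1$ on $AB$ edges and load $a/b+O(\rho)$ on $BC$ edges.

Put $b_0=b-a$ if $s=1$, and $b_0=b$ if $s=2$. By (4), $0<b_0<c$. Give each $BCC$ triangle weight $b_0/(bcn)$ and each $CCC$ triangle weight $(1-b_0/c)/(cn)$. Each $BC$ or $CC$ edge $e$ now has load $1-\delta_e$, where $\delta_e=O(\rho)$.

We correct these errors with the edge gadget of Barber, Kühn, Lo, Montgomery and Osthus. In a $K_5$ containing $e$, give weight $-1/6$ to the triangles meeting $e$ in exactly one vertex, and $1/3$ to the others. This puts load 1 on $e$ and load 0 on the other edges. For each $e$, add $\delta_e$ times the average of this gadget over the $\Theta(n^3)$ copies of $K_5$ in $G_0$ formed by $e$ and three further vertices of $C$.

Each triangle weight changes by $O(\rho/n)$, with a constant independent of $p$, and so stays positive. We obtain a fractional packing of good triangles, with weights $O(1/n)$, that has load exactly 1 on every non-$AB$ edge of $G_0$.

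*Rounding.* Retain each triangle independently with probability $\sqrt n$ times its weight. Regard the retained triangles as a hypergraph on $E(G_0)$. With high probability its maximum degree is $\Delta=(1+o(1))\sqrt n$, and every non-$AB$ edge has degree $(1+o(1))\sqrt n$.

For each vertex of $G$ and each $k\in\{1,2\}$, consider the set of retained triangles having exactly $k$ non-$AB$ edges at that vertex. Apply [EGJ] to these sets, ignoring those smaller than $\Delta^{3/2}$. The resulting packing covers all but $o(n)$ of the non-$AB$ edges of $G_0$ at every vertex.

*Completion.* The uncovered non-$AB$ edges of $G\setminus R$ form a graph of maximum degree at most $2\eta n$. Cover them greedily by good triangles using two edges of $G\cap R$, using each vertex as the third vertex at most $\sqrt\eta\,n$ times. At each step only $O(\sqrt\eta\,n)<\theta n$ choices are blocked, so this succeeds.

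The unused part of each $G\cap Q_l$ has minimum degree at least $0.95|Q_l|$. Make all its degrees even by deleting a suitable subset of a Hamilton cycle. If necessary, delete a 4-cycle or 5-cycle to make the number of edges divisible by three. Then apply [BKLO]. There are boundedly many lines, so only $O(n)$ edges were deleted. ∎

Call $G$ *$\delta$-close* to the model if $2|G\triangle H|\le\delta n^2$ for some $H=H_s(A,B,C)$ whose proportions are within $\delta$ of $(a,b,c)$.

**Lemma 5.** There are $\delta_0,\kappa>0$ such that every large graph $G$ that is $\delta_0$-close to the model admits some $H=H_s(A,B,C)$ with
$$L(G)\le\frac{n^2}2\phi(q(G))-\kappa|G\triangle H|-\frac{n^2}2\big(\phi_s(q')-\ell'\big)+O(n).\tag{17}$$
Here $q'$ and $\ell'$ are the values of the constraint and the objective in (3) at the proportions of $H$, so $\ell'\le\phi_s(q')$.

*Proof.* In this proof, $o(1)$ tends to zero as $\delta_0\to0$ and $n\to\infty$. Take $\eta$ from Lemma 4, and start with a partition witnessing closeness.

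Let $Z$ be the set of vertices whose neighbourhood differs in more than $\eta n/2$ places from each of the three neighbourhoods prescribed for the parts. Move every other vertex, if necessary, to a part whose prescribed neighbourhood it matches within $\eta n/2$. Only $o(n)$ vertices are moved or lie in $Z$.

Process the vertices $z\in Z$ in turn. Let $\alpha,\beta,\gamma$ count the neighbours of $z$ in $A\setminus Z$, $B\setminus Z$ and $C\setminus Z$. Assign $z$ to $B$ if $\beta\le\alpha$, to $C$ if $\alpha<\beta\le\alpha+\gamma$, and to $A$ otherwise.

Suppose first that all $AB$, $BC$ and $CC$ pairs were available. Match the $A$-neighbours of $z$ to its $B$-neighbours as far as possible. Then match the remaining $B$-neighbours to $C$-neighbours, and finally match the remaining $C$-neighbours to each other. For the chosen assignment of $z$, the resulting triangles are good, and all but at most one of the uncovered edges from $z$ to $V(G)\setminus Z$ have type $AB$.

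In reality, only $o(n^2)$ of these pairs are missing from $G$ or already used. So maximal matchings of available edges on the same sets miss only $o(n)$ vertices. Take the corresponding triangles. They leave $o(n)$ non-$AB$ edges uncovered at $z$.

Each vertex loses at most $|Z|$ edges inside $G-Z$, so Lemma 4 applies to what remains of $G-Z$. Since we use only good triangles, the uncovered edges have total weight $\omega(G)$. Therefore
$$L(G)\le\omega(G)+o(n|Z|)+O(n).$$
Let $H$ correspond to the final partition, and put $E=|G\triangle H|$. Every $z\in Z$ has degree at least $\eta n/4$ in $G\triangle H$. Thus $n|Z|=O(E)$, and
$$L(G)\le\omega(G)+o(E)+O(n).$$

By (4), $\omega+\lambda$ is positive on the edges of $H$ and negative on its non-edges. Write $q=q(G)$. For some constant $\kappa>0$,
$$\omega(G)\le\omega(H)+\lambda\big(e(H)-e(G)\big)-2\kappa E=\frac{n^2}2\big(\ell'+\lambda(q-q')\big)-2\kappa E+O(n).$$
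Finally, $\phi_s'(q_0)=\lambda$ gives
$$\lambda(q-q')=\phi_s(q)-\phi_s(q')+o(|q-q'|),$$
and $n^2|q-q'|\le2E+O(n)$. Since $\phi_s\le\phi$, inequality (17) follows. ∎

We record one consequence.

> $(**)$ Suppose a sequence of graphs, of orders tending to infinity, is $\delta_0$-close to the model and satisfies $q\le q_0+o(1)$ and $2L/n^2\ge\phi(q_0)-o(1)$. Then it is $o(1)$-close to the model.

Indeed, $\phi$ is continuous and strictly increasing. So (17) forces $q\to q_0$, $|G\triangle H|=o(n^2)$, $q'\to q_0$ and $\ell'\to\phi_s(q_0)$. The proportions converge because the maximizer in (3) is unique.

## 6. Proof of Theorem 2

**(a)** Let $\operatorname{dist}(G)$ be the least $\delta$ for which $G$ is $\delta$-close to a model at $q_0$.

Define $\operatorname{dist}(T)$ for templates in the same way, allowing each vertex $i$ to be split among the parts $P\in\{A,B,C\}$ in proportions $\pi_i(P)$. The part sizes are $\sum_i x_i\pi_i(P)$, and $2|G\triangle H|/n^2$ is replaced by
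$$\sum_{i,j,P,Q}x_ix_j\pi_i(P)\pi_j(Q)\,|N_{ij}-N^s_{PQ}|,$$
where $N^s$ is the non-adjacency pattern of $H_s$. This distance is continuous in $T$. Assigning vertices at random according to $\pi$ shows that $\operatorname{dist}(T_G)=\operatorname{dist}(G)+o(1)$.

Suppose a sequence $G_k$ contradicts (a). Passing to a subsequence, we have $\operatorname{dist}(T_{G_k})>\delta$ for some fixed $\delta>0$. We may assume $2\delta<\delta_0$ for each model at $q_0$. By [HR] and Theorem 1, $\ell(T_{G_k})\to\phi(q_0)$.

Proposition 3 gives connected sets $\mathcal K_k$, each containing $T_{G_k}$ and a standard template, on which
$$q\le q_0+o(1),\qquad\ell\ge\phi(q_0)-o(1).$$
Every limit point of the parameters $(a,b,c_1,c_2)$ of these standard templates is a maximizer in (1) at $q_0$. By Section 2, it has $a<b$ and $c_1c_2=0$, and its last constraint is tight. So both sums in (7) tend to zero, and the standard templates have distance $o(1)$. By connectedness, for large $k$ there is $T_k\in\mathcal K_k$ with $\operatorname{dist}(T_k)=\delta$.

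Take a random blow-up $G_k'$ of $T_k$, of sufficiently large order $n'$. Its classes have proportions $x_i$, and its edges appear independently with probabilities $1-N_{ij}$. By Chernoff's bound over all vertex subsets, we can arrange
$$q(G_k')=q(T_k)+o(1),\qquad\operatorname{dist}(G_k')=\delta+o(1).$$
Weighting its edges by $f$ and using (6) also gives $2L(G_k')/n'^2\ge\ell(T_k)-o(1)$. This contradicts $(**)$.

**(b)** The upper bound is (5). If either remaining assertion failed, there would be graphs attaining $\nu(n,e)$, with $n\to\infty$, that violate it by unbounded multiples of $n$. Pass to a subsequence with $q\to q_0\in[\varepsilon,1/2-\varepsilon]$.

By (5) and part (a), these graphs are $o(1)$-close to a model at $q_0$. Then (5) and Lemma 5 give
$$\frac{n^2}2\phi(q)-O(n)\ \le\ L(G)\ \le\ \frac{n^2}2\phi(q)-\kappa|G\triangle H|+O(n).$$
Hence $\nu(G)=\psi(q)n^2+O(n)$ and $|G\triangle H|=O(n)$, a contradiction. ∎
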